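\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\depth{\operatorname{depth}}
\def\id{\operatorname{id}}
\def\arc{{\sf (ARC)}}

\begin{document}

\title{Araya's theorem on the Auslander-Reiten conjecture without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For commutative Gorenstein rings, a theorem of Araya reduces the Auslander-Reiten conjecture to codimension one.
We prove it by computing the trace of a single endomorphism modulo a regular sequence.
No duality theorem is used, and the same argument gives Kimura's extension to rings satisfying Serre's condition $(S_2)$.
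\end{abstract}
\maketitle

\section{Introduction}

In their work on the Nakayama conjecture, Auslander and Reiten \cite{AR} predicted that over an artin algebra a finitely generated generator with no self-extensions in positive degrees must be projective.
A counterexample has recently been announced \cite{O}.
We are concerned with the commutative form of the problem, which goes back to Auslander, Ding and Solberg \cite{ADS}.
It asks whether a commutative noetherian ring $R$ has the following property.

\medskip

\noindent
\arc\quad
Every finitely generated $R$-module $M$ with $\Ext^{>0}_R(M,M\oplus R)=0$ is projective.

\medskip

\noindent
This note gives a short and elementary proof of the main result of Araya \cite[Theorem 3]{Ar}.

\begin{thm}[Araya]\label{ARC}
Suppose that the localizations of a Gorenstein ring $R$ at its prime ideals of height at most one satisfy {\arc}.
Then so does the localization of $R$ at any prime ideal.
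\end{thm}

The only consequence of the Gorenstein hypothesis that we need is Serre's condition $(S_2)$, which says that a prime ideal $\p$ with $\depth R_\p\le1$ has height at most one.
So we also obtain the following generalization \cite[Corollary 1.2]{K}, with no extra step.

\begin{thm}[Kimura]\label{S2}
Theorem \ref{ARC} is true for every commutative noetherian ring satisfying $(S_2)$.
In particular, normal rings satisfy {\arc}.
\end{thm}

The earlier proofs of Theorem \ref{ARC} that we know all rest on a duality theorem.
Araya applies Auslander-Reiten duality and local duality to stable cohomology.
Kimura, Otake and Takahashi \cite{KOT} treat Cohen-Macaulay rings by means of a canonical module and a spectral sequence, and Kimura \cite{K} works with a dualizing complex of the completion.
The most direct route has been to show that $M\otimes_R\Hom_R(M,R)$ is maximal Cohen-Macaulay, and then to apply a freeness criterion of Auslander \cite[3.3]{Au}; compare \cite[Section 1]{HL} and \cite[Section 3]{CDKMS}.
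The first step is a theorem of Huneke and Jorgensen \cite[Theorem 5.9]{HJ}.
Even its short proof in \cite[Section 2]{KOT} depends on the canonical duality for maximal Cohen-Macaulay modules.

The work closest to ours is in equal characteristic zero.
Huneke and Leuschke \cite{HL} brought the trace map $\End_R(M)\to R$ into the problem.
Dao, Eghbali and Lyle \cite[Section 2 and Theorem 3.14]{DEL} combined it with a reduction that we adopt: pass to a high syzygy, cut down by a maximal regular sequence, and use that the socle annihilates a minimal syzygy.
Both papers evaluate the trace at the identity.
They therefore need $M$ to have a rank which is a unit of $R$, and for this they assume $\mathbb Q\subseteq R$.

Our contribution is to evaluate the trace at an endomorphism $y\mapsto\varphi(y)m$ instead, where $\varphi\colon M\to R$ lifts a map into the socle.
This trace is just $\varphi(m)$, so rank and characteristic play no role, and a contradiction is immediate.
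The proof occupies the next section.
It needs no completion and no induction on prime ideals, and it quotes only basic facts on depth from the first two sections of \cite{BH}.

\section{Proof of Theorem \ref{ARC}}

Until the final proof, $(R,\m,k)$ denotes any commutative noetherian local ring, and all modules are finitely generated.
We write $\Omega M$ for the kernel of a minimal free cover $F\to M$, so that $\Omega M\subseteq\m F$.

\begin{defn}
For $\varphi\in\Hom_R(M,R)$ and $m\in M$, let $f_{\varphi,m}$ be the endomorphism $y\mapsto\varphi(y)m$ of $M$.
A {\em trace} for $M$ is an $R$-linear map $\tau\colon\End_R(M)\to R$ such that $\tau(f_{\varphi,m})=\varphi(m)$ for all $\varphi$ and $m$.
\end{defn}

We use two familiar consequences of the long exact sequences of $\Ext$; compare \cite[Proposition 2.7]{DEL} and \cite[Lemma 1.2]{HL}.

\begin{prop}\label{basic}
Let $M$ and $N$ be $R$-modules.
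\begin{enumerate}[\rm (1)]
\item
If $\Ext^{>0}_R(M,N)=0$ and $I$ is an ideal generated by an $N$-regular sequence, then $\Hom_R(M,N)\to\Hom_R(M,N/IN)$ is surjective with kernel $I\Hom_R(M,N)$.
\item
If $M$ is nonfree and $\Ext^{>0}_R(M,M\oplus R)=0$, then $\Omega M$ has the same two properties.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x$ be the first member of the sequence.
Applying $\Hom_R(M,-)$ to $0\to N\xrightarrow{x}N\to N/xN\to0$ gives $\Hom_R(M,N)/x\Hom_R(M,N)\cong\Hom_R(M,N/xN)$ and $\Ext^{>0}_R(M,N/xN)=0$.
Repeat with $N/xN$ and the next member.

(2) For $i>0$, the sequence $0\to\Omega M\to F\to M\to0$ gives $\Ext^i_R(\Omega M,R)\cong\Ext^{i+1}_R(M,R)=0$ and
$$
\Ext^i_R(\Omega M,\Omega M)\cong\Ext^{i+1}_R(M,\Omega M)\cong\Ext^i_R(M,M)=0.
$$
If $\Omega M$ were free, the sequence would split because $\Ext^1_R(M,R)=0$, and $M$ would be free.
\end{proof}

Call $M$ {\em free in depth one} if $M_\p$ is free over $R_\p$ for every prime ideal $\p$ with $\depth R_\p\le1$.
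We shall prove the following local statement, which can also be deduced from \cite[Proposition 2.8]{K}.

\begin{thm}\label{free}
If $M$ is free in depth one and $\Ext^{>0}_R(M,M\oplus R)=0$, then $M$ is free.
\end{thm}

The first hypothesis serves only to provide a trace.
The construction is that of \cite[Proposition A.2]{HL}.

\begin{lem}\label{trace}
A module $M$ which is free in depth one has a trace.
\end{lem}

\begin{proof}
Let $K$ and $C$ be the kernel and cokernel of
$$
\alpha\colon\Hom_R(M,R)\otimes_RM\to\End_R(M),\qquad\varphi\otimes m\mapsto f_{\varphi,m}.
$$
This map is bijective at each prime ideal where $M$ is free.
So $K$ and $C$ are supported on prime ideals $\p$ with $\depth R_\p\ge2$, which gives $\Hom_R(K,R)=0$ and $\Ext^1_R(C,R)=0$ \cite[Proposition 1.2.10(a),(e)]{BH}.
By the first equality, the evaluation map $\varphi\otimes m\mapsto\varphi(m)$ factors through the image of $\alpha$.
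By the second, it extends from there to $\End_R(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that $M$ is a counterexample, and put $t=\depth R$.
A free cover of $M$ splits at each prime ideal where $M$ is free, so by Proposition \ref{basic}(2) every $\Omega^nM$ is again a counterexample.
By the depth lemma \cite[Proposition 1.2.9]{BH}, it has depth at least $t$ when $n\ge t$.
Replacing $M$ by $\Omega^{t+1}M$, we may thus assume that $0\ne M\subseteq\m F$, where $F$ is free and $R\oplus M\oplus F/M$ has depth $t$.
Let $I$ be generated by a regular sequence of length $t$ on this direct sum.
Then $R/I$ has depth zero, and $M\cap IF=IM$ because the sequence is regular on $F/M$ \cite[Proposition 1.1.4]{BH}.

Choose maps $M\twoheadrightarrow k\hookrightarrow R/I$, and lift their composite to $\varphi\colon M\to R$ by Proposition \ref{basic}(1).
Then $\m\varphi(M)\subseteq I$, while $\varphi(m)\notin I$ for some $m\in M$.
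Since $m\in\m F$, we have
$$
f_{\varphi,m}(M)=\varphi(M)\,m\subseteq M\cap IF=IM.
$$
Hence $f_{\varphi,m}\in I\End_R(M)$, by Proposition \ref{basic}(1) with $N=M$.
Applying the trace of Lemma \ref{trace} gives $\varphi(m)=\tau(f_{\varphi,m})\in I$, a contradiction.
\end{proof}

Without freeness at the prime ideals of depth one, a trace need not exist.

\begin{ex}
Let $R=k[[x,y]]/(xy)$ and $M=R/(x)$; compare \cite[Example 11]{Ar}.
If $\varphi\colon M\to R$ sends $\bar1$ to $y$, then $f_{\varphi,\bar1}=y\id_M$.
For a trace $\tau$, the element $a=\tau(\id_M)$ would satisfy $xa=0$ and $y(1-a)=0$.
This is impossible, as $a$ or $1-a$ is a unit.
\end{ex}

It remains to localize.

\begin{proof}[Proof of Theorems \ref{ARC} and \ref{S2}]
Gorenstein rings are Cohen-Macaulay, so in both theorems $R$ satisfies $(S_2)$.
Let $\q$ be a prime ideal of $R$, and let $M$ be a finitely generated $R_\q$-module with $\Ext^{>0}_{R_\q}(M,M\oplus R_\q)=0$.
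A prime ideal $\p\subseteq\q$ with $\depth R_\p\le1$ has height at most one, so $R_\p$ satisfies {\arc}.
As the vanishing of $\Ext$ localizes, $M_\p$ is free.
Theorem \ref{free}, applied over $R_\q$, now shows that $M$ is free.
Thus $R_\q$ satisfies {\arc}.

Finally, a normal ring satisfies $(S_2)$, and its localizations in height at most one are fields or discrete valuation rings, over which $\Ext^1_R(M,R)=0$ forces $M$ to be free.
Since projectivity is a local property, such a ring satisfies {\arc}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
T. Araya, {\em The Auslander-Reiten conjecture for Gorenstein rings}, Proc. Amer. Math. Soc. {\bf 137} (2009), 1941--1944; arXiv:0805.0210.

\bibitem{Au}
M. Auslander, {\em Modules over unramified regular local rings}, Illinois J. Math. {\bf 5} (1961), 631--647.

\bibitem{ADS}
M. Auslander, S. Ding and \O. Solberg, {\em Liftings and weak liftings of modules}, J. Algebra {\bf 156} (1993), 273--317.

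\bibitem{AR}
M. Auslander and I. Reiten, {\em On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. {\bf 52} (1975), 69--74.

\bibitem{BH}
W. Bruns and J. Herzog, {\em Cohen-Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem{CDKMS}
O. Celikbas, S. Dey, T. Kobayashi, H. Matsui and A. Sadeghi, {\em Two theorems on the vanishing of Ext}, arXiv:2308.08999.

\bibitem{DEL}
H. Dao, M. Eghbali and J. Lyle, {\em Hom and Ext, revisited}, J. Algebra {\bf 571} (2021), 75--93; arXiv:1710.05123.

\bibitem{HJ}
C. Huneke and D. A. Jorgensen, {\em Symmetry in the vanishing of Ext over Gorenstein rings}, Math. Scand. {\bf 93} (2003), 161--184; arXiv:1409.1119.

\bibitem{HL}
C. Huneke and G. J. Leuschke, {\em On a conjecture of Auslander and Reiten}, J. Algebra {\bf 275} (2004), 781--790; arXiv:math/0305001.

\bibitem{K}
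K. Kimura, {\em Auslander--Reiten conjecture for normal rings}, arXiv:2304.03956.

\bibitem{KOT}
K. Kimura, Y. Otake and R. Takahashi, {\em Maximal Cohen--Macaulay tensor products and vanishing of Ext modules}, Bull. Lond. Math. Soc. {\bf 54} (2022), 2456--2468; arXiv:2106.08583.

\bibitem{O}
OpenAI, {\em An explicit counterexample to the Auslander-Reiten conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
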